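\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,enumitem}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}
\title[Cluster Patterns of Non-Crystallographic Type]{Cluster Patterns of Non-Crystallographic Type\\ are Tropical}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We classify the continuous monotone exchange relations that have the periodicity of type $I_2(m)$. In the non-crystallographic cases they are all piecewise monomial, so there are no smooth subtraction-free cluster patterns of these types or of types $H_3$ and $H_4$.
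\end{abstract}
\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction and main results}

Cluster algebras of finite type are classified by the finite crystallographic root systems~\cite{FZ2}. In rank two this amounts to the fact that the recurrence
\begin{equation}\label{eq:FZ}
x_{k-1}x_{k+1}=1+x_k^{p_k},\qquad p_{k+2}=p_k\in\Z_{>0},
\end{equation}
has period $m+2$ when $p_0p_1=4\cos^2\frac{\pi}{m}$ with $m\in\{3,4,6\}$. The accompanying combinatorics of clusters and generalised associahedra exists for every finite Coxeter group~\cite{FR,RS}. It has therefore long been asked whether the types $H_3$, $H_4$ and $I_2(m)$ also have cluster variables and exchange relations; see the problem list~\cite{AIM} and the introduction of~\cite{Lampe}.

The obvious attempt is to allow irrational exponents in~\eqref{eq:FZ}. The resulting sequences are only approximately periodic, a phenomenon noticed by Reading and Speyer and studied by Lampe~\cite{Lampe}. On the other hand, the piecewise linear part of the theory does extend. This is the subject of work of Machacek and Ovenhouse~\cite{MO} on real mutation, of Duffield and Tumarkin~\cite{DT1,DT2} on weighted unfoldings, and of Akagi and Chen~\cite{AC} on real $C$- and $G$-matrices. These results leave open whether exact periodicity can be restored by correcting the right-hand side of~\eqref{eq:FZ}, for instance by further terms, an infinite series or a transcendental function.

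In this paper, we show that it cannot, unless the correction makes the relations piecewise monomial. We consider all recurrences
\begin{equation}\label{eq:rec}
x_{k-1}x_{k+1}=f_k(x_k)
\end{equation}
in positive real variables, where each $f_k$ is continuous, has a positive limit at $0$, and is asymptotic to a monomial at infinity. The functions may all be different, so coefficients are allowed. We assume in addition either that the $f_k$ are non-decreasing, or that each $f_k(x)-f_k(0)$ is asymptotic at $0$ to a non-zero multiple of a power of $x$. The second alternative permits series with coefficients of either sign. Neither algebraicity nor any form of the Laurent property is assumed.

Our first main result is Theorem~\ref{thm:main}, which describes all such recurrences that have the period and the degrees of type $I_2(m)$. For $m\in\{3,4,6\}$ one finds only the polynomial exchange relations of generalised cluster algebras~\cite{CS} and their tropical versions. For every other $m\neq10$, the only solution up to rescaling is
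\[
f_k(x)=\max\big(1,x^{2\cos(\pi/m)}\big).
\]
For $m=10$ there is exactly one more. It is also piecewise monomial, and it arises by folding $D_6$ through $H_3$. We deduce in Theorem~\ref{thm:H} that in types $H_3$ and $H_4$ the addition in every exchange relation must be replaced by a maximum.

Finally, we remove the assumptions on the period and on the degree when there is a single function $f$. Theorem~\ref{thm:Lyness} states that, under a mild regularity condition at $0$, the only globally periodic recurrence of this kind is the $5$-cycle of Lyness. For periods at most $5$, results of this type are due to Mestel~\cite{Mestel}.

The original question is an informal one, and our answer concerns its commutative form, in which cluster variables are positive functions and mutation has the shape~\eqref{eq:rec}. We make no claim about non-commutative or categorical substitutes.

\medskip

Section~\ref{sec:prelim} contains the definitions and constructs the tropical solutions by unfolding. The classification in rank two occupies Section~\ref{sec:class}, and it is applied to types $H_3$ and $H_4$ in Section~\ref{sec:H}. Section~\ref{sec:period} treats arbitrary periods. Three examples are worked out in Appendix~\ref{sec:examples}.

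\section{Preliminaries}\label{sec:prelim}

\subsection{Notation}
We write $y_+=\max(y,0)$ and $\varphi=2\cos\frac{\pi}{5}$. In Sections~\ref{sec:prelim} and~\ref{sec:class} we fix an integer $m\geq3$ and put
\[
p=2\cos\frac{\pi}{m},\qquad d=p^2,\qquad [j]=\frac{\sin(j\pi/m)}{\sin(\pi/m)}.
\]
Thus $[0]=0$, $[1]=1$, $[2]=p$, $[3]=d-1$, and
\[
[m-j]=[j],\qquad [j-1]+[j+1]=p[j],\qquad [j]^2-[j-1][j+1]=1.
\]
The numbers $[j]$ increase strictly for $0\leq j\leq m/2$. By the last identity, the ratios $\sigma_j=[j-1]/[j]$ satisfy
\[
0=\sigma_1<\sigma_2<\dots<\sigma_{m-1}=p .
\]
We have $d=1,2,3$ for $m=3,4,6$ respectively, and $3<d<4$ for $m\geq7$.

\subsection{Exchange functions and exchange patterns}

\begin{defn}
An \emph{exchange function of degree} $r>0$ is a continuous function $f\colon\R_{>0}\to\R_{>0}$ for which the limits
\[
f(0):=\lim_{x\to0}f(x)\qquad\text{and}\qquad\lim_{x\to\infty}x^{-r}f(x)
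\]
exist in $\R_{>0}$. We call $f$ \emph{monotone} if it is non-decreasing. We call $f$ \emph{regular} if $f(x)-f(0)\sim cx^\mu$ as $x\to0$, for some real $c\neq0$ and $\mu>0$.
\end{defn}

A finite sum $a_0+\sum a_ix^{r_i}$ with positive coefficients and positive real exponents is both monotone and regular, and so is any positive real power of such a sum. In particular, the functions $(1+x)^r$ that occur in $Y$-patterns are included. The function $\max(1,x^r)$ is monotone but not regular.

\begin{defn}\label{defn:pattern}
An \emph{exchange pattern of type $I_2(m)$} is a sequence $(f_k)_{k\in\Z}$ of exchange functions, of degrees $p_k$, such that the following hold.
\begin{enumerate}[label=(P\arabic*)]
\item Every positive solution $(x_k)_{k\in\Z}$ of~\eqref{eq:rec} satisfies $x_{k+m+2}=x_k$ for all $k$.
\item $p_kp_{k+1}=d$ for all $k$.
\end{enumerate}
The pattern is \emph{monotone} (resp. \emph{regular}) if every $f_k$ is.
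\end{defn}

Any two consecutive values extend to a solution, so (P1) implies $f_{k+m+2}=f_k$. Two patterns are \emph{equivalent} if they are related by a sequence of shifts $k\mapsto k+1$, reversals $k\mapsto-k$ and \emph{rescalings} $x_k\mapsto c_kx_k^{r_k}$. Here $c_k,r_k>0$ are $(m+2)$-periodic and $r_{k+2}=r_k$. A rescaling replaces $f_k$ by
\[
x\mapsto c_{k-1}c_{k+1}\,f_k\big((x/c_k)^{1/r_k}\big)^{r_{k+1}},
\]
which has degree $p_kr_{k+1}/r_k$. It preserves monotonicity and regularity.

In a cluster algebra of finite type, an initial variable occurs in the denominator of every variable that is not compatible with it. The next lemma shows that this property already forces (P2), so nothing is gained by trying other degrees. The argument is the usual one for frieze patterns~\cite{Coxeter}.

\begin{lem}\label{lem:degrees}
Let $(f_k)$ be exchange functions satisfying \textup{(P1)}. Suppose that, for each $k$, the variables $x_{k+2},\dots,x_{k+m}$ tend to infinity when $x_{k+1}=1$ and $x_k\to0$. Then \textup{(P2)} holds.
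\end{lem}

\begin{proof}
Each function $\log f_j(e^y)-p_jy_+$ is bounded. Hence, for $x_1=1$ and $x_0\to0$, we have $\log x_j=-X_j\log x_0+O(1)$, where
\[
X_0=-1,\qquad X_1=0,\qquad X_{j-1}+X_{j+1}=p_j(X_j)_+ .
\]
Here $X_{-1}=0$ and $X_{\pm2}=1$. So $(X_1,\dots,X_{m+1})=(0,1,\dots,1,0)$, and the inner terms are positive. This sequence extends to a solution $U$ of the linear recurrence $U_{j-1}+U_{j+1}=p_jU_j$ with $(U_1,U_2,U_{m+1})=(0,1,0)$. The same construction, started one step later, gives a solution with $(U_1,U_2,U_{m+1})=(-1,0,1)$. Thus every solution has $U_{m+1}=-U_1$, and likewise $U_{k+m}=-U_k$ for all $k$. It follows that $p_{k+m}=p_k$, and hence $p_{k+2}=p_k$. Now $(\sqrt{p_j}\,X_j)_{2\leq j\leq m}$ is a positive eigenvector of the path with $m-1$ vertices, with eigenvalue $\sqrt{p_0p_1}$. This eigenvalue is therefore $2\cos\frac{\pi}{m}$.
\end{proof}

\subsection{Patterns obtained by weighted unfolding}
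Let $\Delta$ be a simply laced Dynkin diagram with Coxeter number $h$, and let $i\mapsto i^*$ be the involution induced by the longest element of its Weyl group. The positive solutions of the $Y$-system
\[
Y_{i,k-1}Y_{i,k+1}=\prod_{j\sim i}(1+Y_{j,k})
\]
satisfy $Y_{i,k+h+2}=Y_{i^*,k}$ (\cite{FZY}; see also~\cite{IIKNS,Chin} for this half-period form). Taking initial values $Y=e^{\eta/\varepsilon}$ and letting $\varepsilon\to0$, we obtain
\begin{equation}\label{eq:tropY}
\eta_{i,k-1}+\eta_{i,k+1}=\sum_{j\sim i}(\eta_{j,k})_+\ \text{ for all } i,k\quad\Longrightarrow\quad\eta_{i,k+h+2}=\eta_{i^*,k}.
\end{equation}
Since $\Delta$ is bipartite, the system splits into two independent halves, and \eqref{eq:tropY} applies to each of them.

Part (a) of the following proposition is known (cf.~\cite{MO}). For both parts we use the vertex weights of the weighted unfoldings in~\cite{DT1,DT2}, which go back to the projections of root systems in~\cite{Lusztig,MP}.

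\begin{prop}\label{prop:exist}
\leavevmode
\begin{enumerate}[label=\textup{(\alph*)}]
\item The functions $f_k(x)=\max(1,x^p)$ form an exchange pattern of type $I_2(m)$.
\item The functions
\begin{equation}\label{eq:exotic}
f_{2l}(x)=\max(1,x),\qquad f_{2l+1}(x)=\max(1,x)\max\big(1,e^{(-1)^l}x\big)^{\varphi^2}
\end{equation}
form an exchange pattern of type $I_2(10)$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $(x_k)$ be a solution and put $\xi_k=\log x_k$.

(a) We have $\xi_{k-1}+\xi_{k+1}=p(\xi_k)_+$. So $\eta_{i,k}=[i]\xi_k$, for $1\leq i\leq m-1$, solves the system in~\eqref{eq:tropY} for $\Delta=A_{m-1}$. Here $h=m$ and $[i^*]=[m-i]=[i]$, which gives $\xi_{k+m+2}=\xi_k$.

(b) Condition (P2) is the identity $1+\varphi^2=4\cos^2\frac{\pi}{10}$. For $k=2l+1$ put $\theta_k=\varphi(\xi_k+(-1)^l)$. Then
\begin{align*}
\xi_{k-1}+\xi_{k+1}&=(\xi_k)_+,\qquad \theta_{k-1}+\theta_{k+1}=\varphi(\xi_k)_+ &&(k\text{ even}),\\
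\xi_{k-1}+\xi_{k+1}&=(\xi_k)_++\varphi(\theta_k)_+ &&(k\text{ odd}).
\end{align*}
Label $D_6$ so that it consists of the path $a,b,c',b'$ together with two leaves $a',c$ attached to $b'$. Put $\eta_{b,k}=\xi_k$ for even $k$, and put $\eta_{a,k}=\xi_k$ and $\eta_{c,k}=\theta_k$ for odd $k$. In each case put $\eta_{i',k}=\varphi\eta_{i,k}$. Since $\varphi^2=1+\varphi$, this solves one half of the system in~\eqref{eq:tropY}. For $D_6$ we have $h=10$ and $i^*=i$, so $\xi_{k+12}=\xi_k$.
\end{proof}

\section{The classification of exchange patterns of type $I_2(m)$}\label{sec:class}

The main theorem of the paper is the following.

\begin{thm}\label{thm:main}
Let $m\geq3$. An exchange pattern of type $I_2(m)$ that is monotone or regular is equivalent to a pattern of one of the following forms.
\begin{enumerate}[label=\textup{(\alph*)}]
\item $m\in\{3,4,6\}$. For even $k$, $f_k(x)=1+x$. For odd $k$, $f_k$ is a monic polynomial of degree $d$ with constant term $1$.
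\item $m\in\{4,6\}$. For even $k$, $f_k(x)=\max(1,x)$. For odd $k$, there are $a_k,b_k>0$ with $f_k(x)=\max(1,a_kx,b_kx^{d-1},x^d)$.
\item $m$ is arbitrary, and $f_k(x)=\max(1,x^p)$ for all $k$.
\item $m=10$, and the $f_k$ are given by~\eqref{eq:exotic}.
\end{enumerate}
\end{thm}

Together with Proposition~\ref{prop:exist}, this has the following immediate consequence.

\begin{cor}\label{cor:nogo}
Let $m=5$ or $m\geq7$. Up to equivalence, there is exactly one monotone exchange pattern of type $I_2(m)$ if $m\neq10$, and there are exactly two if $m=10$. There is no regular pattern of type $I_2(m)$, and no monotone pattern in which even one of the functions is differentiable.
\end{cor}

The proof has four steps. We first convert periodicity into a single functional equation in two variables (Lemma~\ref{lem:identity}). For regular patterns we solve this equation by comparing leading terms (Lemma~\ref{lem:regular}). For monotone patterns all of its terms are non-negative, and we use this to show that the pattern is regular unless its functions are constant near $0$ (Lemma~\ref{lem:tauberian}). The remaining case is piecewise linear and is settled in Lemma~\ref{lem:flat}.

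\subsection{The normal form and the functional equation}
Put $\xi_k=\log x_k$ and $g_k(y)=\log f_k(e^y)$, so that~\eqref{eq:rec} becomes
\begin{equation}\label{eq:logrec}
\xi_{k-1}+\xi_{k+1}=g_k(\xi_k).
\end{equation}
Put also $h_k(y)=g_k(y)-py$. We call a pattern \emph{normalised} if, for all $k$, we have $g_k(y)\to0$ as $y\to-\infty$ and $h_k(y)\to0$ as $y\to+\infty$.

\begin{lem}\label{lem:normal}
Every exchange pattern of type $I_2(m)$ can be rescaled to a normalised one. A normalised pattern satisfies
\begin{equation}\label{eq:reflect}
h_k(y)=g_{k-2}(-y)=g_{k+2}(-y).
\end{equation}
In particular, $g_{k+4}=g_k$. If $m$ is odd then all the $g_k$ are equal, and if $4$ divides $m$ then $g_{k+2}=g_k$.
\end{lem}

\begin{proof}
The degrees have periods $2$ and $m+2$. If $m$ is odd, they all equal $p$. If $m$ is even, a rescaling with $r_1/r_0=p/p_0$ makes them equal to $p$. Translating each $\xi_k$, we may then assume that the two asymptotes of the graph of $g_k$ meet above $y=0$. They are therefore the lines $\alpha_k$ and $\alpha_k+py$ for some $\alpha_k\in\R$.

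Fix $\xi_1=u$ and let $\xi_0=v\to-\infty$. Then $\xi_2=g_1(u)-v\to+\infty$. By induction on $j$,
\[
\xi_{j+1}=[j]\xi_2-[j-1]u+C_j+o(1)\qquad(1\leq j\leq m-1),
\]
where the constants $C_j$ do not depend on $u$. The induction uses that these terms all tend to $+\infty$. In particular,
\[
\xi_m=g_1(u)-pu-v+C_{m-1}+o(1).
\]
In the other direction, $\xi_{-1}=\alpha_0-u+o(1)$ and $\xi_{-2}=g_{-1}(\alpha_0-u)-v+o(1)$. Since $\xi_m=\xi_{-2}$, we obtain
\[
g_{-1}(\alpha_0-u)=g_1(u)-pu+C_{m-1}.
\]
The asymptotes of the left side meet above $u=\alpha_0$, and those of the right side meet above $u=0$. So $\alpha_0=0$, and in the same way every $\alpha_k$ vanishes. Thus the pattern is normalised. Letting $u\to+\infty$ gives $C_{m-1}=0$, so $h_k(y)=g_{k-2}(-y)$ for $k=1$ and hence for all $k$. Finally, $h_k(y)=h_{k+2}(-y)-py=g_{k+2}(-y)$. The last assertions follow because the sequence $(g_k)$ also has period $m+2$.
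\end{proof}

For the rest of this section all patterns are normalised. Shifts and reversals preserve this property, so we may apply them to any statement that we prove.

\begin{lem}\label{lem:identity}
For $u,w\in\R$, define $z_1,\dots,z_{m-1}$ recursively by
\begin{equation}\label{eq:z}
z_j=[j]w+[j-1]u-\sum_{i=1}^{j-1}[j-i]\,g_{i-1}(z_i).
\end{equation}
Thus $z_1=w$ and $z_2=u-h_0(w)$. Then
\begin{equation}\label{eq:star}
g_0\big(w+g_1(u)\big)=\sum_{j=1}^{m-1}[j]\,g_{j-1}(z_j).
\end{equation}
\end{lem}

\begin{proof}
Take the solution with $\xi_0=w+g_1(u)$ and $\xi_1=u$, and put $z_j=-\xi_{j+1}$. Then $z_0=-u$ and $z_1=w$. By~\eqref{eq:logrec} and~\eqref{eq:reflect},
\[
z_{j+1}=pz_j-z_{j-1}-g_{j-1}(z_j),
\]
so~\eqref{eq:z} holds for all $j\geq1$. For $j=m$ it says that $z_m=u-\sum_{i=1}^{m-1}[i]g_{i-1}(z_i)$. By periodicity, $z_m=-\xi_{-1}=u-g_0(\xi_0)$.
\end{proof}

\begin{rem}
For the recurrences~\eqref{eq:FZ} of finite type, equation~\eqref{eq:star} is the logarithm of a $u$-equation in the sense of~\cite{AHL}.
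\end{rem}

We refer to $[j]g_{j-1}(z_j)$ as the \emph{$j$-th term} of~\eqref{eq:star}. By induction on $j$, equation~\eqref{eq:z} gives
\begin{align}
z_j&=[j](w+\sigma_ju)+o(1) &&\text{as } w\to-\infty \text{ with } u \text{ fixed},\label{eq:limw}\\
z_j&=[j]w+[j-1]\big(u-g_0(w)\big)+o(1) &&\text{as } u\to-\infty \text{ with } w \text{ fixed}.\label{eq:limu}
\end{align}

\subsection{Regular patterns}
A normalised pattern is regular precisely when
\begin{equation}\label{eq:tails}
g_k(y)\sim\gamma_ke^{\mu_ky}\qquad(y\to-\infty)
\end{equation}
for some $\gamma_k\neq0$ and $\mu_k>0$.

\begin{lem}\label{lem:regular}
A regular pattern is equivalent to one of the form in Theorem~\ref{thm:main}\textup{(a)}.
\end{lem}

\begin{proof}
\emph{Step 1.} Fix $u$ and let $w\to-\infty$ in~\eqref{eq:star}. The left side is asymptotic to $\gamma_0e^{\mu_0(w+g_1(u))}$. By~\eqref{eq:limw}, the $j$-th term is asymptotic to $[j]\gamma_{j-1}e^{\nu_j(w+\sigma_ju)}$, where $\nu_j=\mu_{j-1}[j]$. Let $\nu=\min_j\nu_j$, so that $\nu\leq\nu_1=\mu_0$. If $\nu<\mu_0$, then division by $e^{\nu w}$ gives
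\[
\sum_{\nu_j=\nu}[j]\gamma_{j-1}e^{\nu\sigma_ju}=0\qquad\text{for all } u.
\]
This is impossible, as the $\sigma_j$ are distinct. Hence $\nu=\mu_0$, and
\begin{equation}\label{eq:expsum}
e^{\mu_0g_1(u)}=\sum_{j=1}^{m-1}c_je^{\mu_0\sigma_ju},\qquad\text{where } c_j=0\text{ unless }\mu_{j-1}[j]=\mu_0 .
\end{equation}
Letting $u\to\pm\infty$ shows that $c_1=c_{m-1}=1$.

\emph{Step 2.} Let $\lambda=\min_k\mu_k$, and shift the indices so that $\mu_1=\lambda$. We apply~\eqref{eq:expsum} to the pairs $(g_1,g_2)$ and $(g_1,g_0)$ in place of $(g_0,g_1)$. Since $[j]>1$ for $2\leq j\leq m-2$, only the two extreme terms can occur. Thus
\begin{equation}\label{eq:binomial}
e^{\lambda g_0(y)}=e^{\lambda g_2(y)}=1+e^{\lambda py},\qquad\text{and so}\qquad\mu_0=\mu_2=\lambda p .
\end{equation}
If $m$ is odd, then $g_0=g_1$. Hence $p=1$ and $m=3$, and the rescaling $x_k\mapsto x_k^\lambda$ gives $f_k(x)=1+x$.

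Now let $m$ be even. We apply~\eqref{eq:expsum} to the pairs $(g_0,g_1)$ and $(g_0,g_{-1})$. Since $\mu_0=\lambda p$, only indices with $[j]\leq p$ can occur, that is, $j\in\{1,2,m-2,m-1\}$. The corresponding values of $p\sigma_j$ are $0$, $1$, $d-1$ and $d$. Therefore
\begin{equation}\label{eq:P}
e^{\lambda pg_1(u)}=P(e^{\lambda u}),\qquad P(Y)=1+aY+bY^{d-1}+Y^d
\end{equation}
for some $a,b\in\R$, and $g_{-1}$ has the same form. If $m\in\{4,6\}$, then the rescaling with $r_0=\lambda p$ and $r_1=\lambda$ completes the proof.

\emph{Step 3.} It remains to exclude even $m\geq8$, for which $3<d<4$. Put
\[
X=e^{\lambda pw},\qquad Y=e^{\lambda u},\qquad t=\frac{X}{1+X},
\]
so that $e^{\lambda z_2}=tY$. Multiply~\eqref{eq:star} by $\lambda$ and move the first two terms to the left. By~\eqref{eq:binomial} and~\eqref{eq:P},
\begin{equation}\label{eq:remainder}
\log\frac{1+t(P(Y)-1)}{P(tY)}=\lambda\sum_{j=3}^{m-1}[j]\,g_{j-1}(z_j).
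\end{equation}
The numerator and the denominator on the left differ by $b(t-t^{d-1})Y^{d-1}+(t-t^d)Y^d$. Put $s=d-1$ if $b\neq0$, and $s=d$ otherwise. As $Y\to0$ with $X$ fixed, the left side of~\eqref{eq:remainder} is asymptotic to $c(t-t^s)Y^s$ for a constant $c\neq0$. By~\eqref{eq:limu}, the $j$-th summand on the right is asymptotic to a non-zero constant multiple of
\[
X^{s_j/(p\sigma_j)}\Big(\frac{Y}{1+X}\Big)^{s_j},\qquad s_j=\frac{\mu_{j-1}[j-1]}{\lambda}.
\]
Summands with the same $s_j$ involve distinct powers of $X$, so their leading terms cannot cancel identically. Hence $\min_js_j=s$. Comparing the coefficients of $Y^s$, we see that
\[
(1+X)^s(t-t^s)=X(1+X)^{s-1}-X^s
\]
is a finite linear combination of real powers of $X$ on $\R_{>0}$. But $s$ is not an integer, so the expansion of $(1+X)^{s-1}$ at $0$ has infinitely many non-zero terms. This is a contradiction.
\end{proof}

\subsection{Monotone patterns that are not flat}
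From now on the pattern is monotone. Then each $g_k$ is non-negative and non-decreasing. By~\eqref{eq:reflect}, each $h_k$ is non-negative and non-increasing. It follows that $g_k$ is Lipschitz with constant $p$, and hence absolutely continuous.

If $g_0$ has a zero, then the left side of~\eqref{eq:star} vanishes for suitable $u$ and $w$. The second term then vanishes too, so $g_1$ has a zero. Thus either every $g_k$ has a zero, in which case we call the pattern \emph{flat}, or every $g_k$ and every $h_k$ is strictly positive. In the second case, put
\[
\mu_k=\liminf_{y\to-\infty}\frac{\log g_k(y)}{y}\in[0,\infty].
\]

\begin{lem}\label{lem:rates}
If a monotone pattern is not flat, then $\mu_k>0$ for every $k$, and $\mu_k<\infty$ for some $k$.
\end{lem}

\begin{proof}
As $g_0$ is bounded below, there is a point $w$ at which $g_0'(w)$ exists and is less than $p/2$. Put $c=h_0(w)>0$. For all sufficiently negative $u$, equation~\eqref{eq:star} gives
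\[
p\,g_1(u-c)\leq g_0(w+g_1(u))-g_0(w)\leq\tfrac p2\,g_1(u).
\]
So $g_1$ decays at least exponentially, and $\mu_1>0$. The same holds for every index.

Next choose $w$ with $g_0'(w)>0$, and again put $c=h_0(w)>0$. For $3\leq j\leq m-1$ we have $[j-1]>1$, so $z_j\leq[j]w+[j-1]u\leq u-c$ when $u$ is sufficiently negative. Let $M=\max_kg_k$. For all sufficiently negative $u$, equation~\eqref{eq:star} now gives
\[
\tfrac12g_0'(w)\,g_1(u)\leq\Big(\sum_{j=2}^{m-1}[j]\Big)M(u-c).
\]
Applying this to every shift of the pattern, we find $C,c'>0$ such that $M(u)\leq CM(u-c')$ for all sufficiently negative $u$. So $M$ decays at most exponentially. As there are only finitely many distinct $g_k$, some $\mu_k$ is finite.
\end{proof}

The next proof averages~\eqref{eq:star} near points where $g_0$ is comparatively large, in the spirit of the method of P\'olya peaks~\cite{DS}.

\begin{lem}\label{lem:tauberian}
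A monotone pattern that is not flat is regular.
\end{lem}

\begin{proof}
Suppose that $\mu=\mu_0$ is finite. We will show that
\begin{equation}\label{eq:goal}
e^{\mu g_1(u)}=1+\sum_{j=2}^{m-1}c_je^{\mu\sigma_ju}\qquad\text{for some } c_j\geq0 .
\end{equation}
The $c_j$ cannot all vanish, so $g_1$ then satisfies~\eqref{eq:tails} and $\mu_1$ is finite. By Lemma~\ref{lem:rates} and induction on the index, this proves the lemma.

Put $G_j(w)=[j]g_{j-1}([j]w)$, so that $G_1=g_0$. We have $z_j\leq[j](w+\sigma_ju)$ by~\eqref{eq:z}. Together with~\eqref{eq:limw} and monotonicity, this shows that for each $u\in\R$ and $\delta>0$,
\begin{equation}\label{eq:sandwich}
\sum_{j=1}^{m-1}G_j(w+\sigma_ju-\delta)\leq g_0(w+g_1(u))\leq\sum_{j=1}^{m-1}G_j(w+\sigma_ju)
\end{equation}
for all sufficiently negative $w$.

Fix $\varepsilon\in(0,\mu)$. By the definition of $\mu$, we have $g_0(w)=O(e^{(\mu-\varepsilon/2)w})$ as $w\to-\infty$. By~\eqref{eq:sandwich}, every $G_j$ satisfies the same bound. There is also a sequence $R_n\to\infty$ with $g_0(-R_n)\geq e^{-(\mu+\varepsilon/2)R_n}$. Define
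\[
\omega_n(w)=e^{-\mu w-\varepsilon|w+R_n|},\qquad
\Lambda_n(G)=\frac{\int_{-\infty}^0G(w)\,\omega_n(w)\,dw}{\int_{-\infty}^0g_0(w)\,\omega_n(w)\,dw}.
\]
These integrals converge when $G$ is a translate of some $G_j$. The interval $[-R_n,-R_n+1]$ contributes at least $e^{-\mu-\varepsilon}e^{-\varepsilon R_n/2}$ to the denominator, whereas $\omega_n=O(e^{-\varepsilon R_n})$ on any fixed bounded interval. So a bounded interval contributes $o(1)$ to $\Lambda_n(G)$ as $n\to\infty$. Moreover, $\omega_n(w-c)/\omega_n(w)$ lies between $e^{\mu c-\varepsilon|c|}$ and $e^{\mu c+\varepsilon|c|}$. Hence, for each fixed $c\in\R$,
\[
e^{\mu c-\varepsilon|c|}\Lambda_n(G_j)-o(1)\leq\Lambda_n\big(G_j(\,\cdot+c)\big)\leq e^{\mu c+\varepsilon|c|}\Lambda_n(G_j)+o(1).
\]

Now apply $\Lambda_n$ to~\eqref{eq:sandwich}. The left inequality shows that the sequences $\Lambda_n(G_j)$ are bounded. Along a subsequence they converge to numbers $c_j(\varepsilon)\geq0$, with $c_1(\varepsilon)=1$. Letting $n\to\infty$ and then $\delta\to0$, we obtain for every $u$
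\begin{align*}
\sum_jc_j(\varepsilon)\,e^{\mu\sigma_ju-\varepsilon\sigma_j|u|}&\leq e^{(\mu+\varepsilon)g_1(u)},\\
\sum_jc_j(\varepsilon)\,e^{\mu\sigma_ju+\varepsilon\sigma_j|u|}&\geq e^{(\mu-\varepsilon)g_1(u)}.
\end{align*}
The first inequality at $u=0$ bounds the $c_j(\varepsilon)$ independently of $\varepsilon$. Letting $\varepsilon\to0$ along a suitable sequence gives~\eqref{eq:goal}.
\end{proof}

\subsection{Flat patterns}
In a flat pattern, the zero set of $g_k$ is an interval $(-\infty,-L_k]$. We have $L_k\geq0$, because $g_k(y)\geq py$. By~\eqref{eq:reflect}, the zero set of $h_k$ is $[L_{k+2},\infty)$, and $g_k(0)=g_{k+2}(0)$. So the conditions $L_k=0$, $L_{k+2}=0$ and $g_k(y)\equiv py_+$ are equivalent.

\begin{lem}\label{lem:flat}
A flat pattern is equivalent to one of the form in Theorem~\ref{thm:main}\textup{(b)}, \textup{(c)} or \textup{(d)}.
\end{lem}

\begin{proof}
If every $L_k$ vanishes, we are in case (c). Otherwise, after a shift and possibly a reversal, we may assume that $L_0>0$ and $L_1\geq L_3$. Let $I=(-L_0,L_2)$, which is the set on which both $g_0$ and $h_0$ are positive. For $2\leq j\leq m-1$, put
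\begin{align}
D_j(w)&=[j-1]\big(L_1+g_0(w)\big)-[j]w-L_{j-1}\notag\\
&=[j-1]L_1-L_{j-1}+\tfrac1p\big([j-2]\,g_0(w)+[j]\,h_0(w)\big).\label{eq:D}
\end{align}
At $u=-L_1$ we have $g_1(u)=0$. So all terms of~\eqref{eq:star} with $j\geq2$ vanish there, and~\eqref{eq:z} gives $z_j=-L_{j-1}-D_j(w)$. Hence $D_j\geq0$ on $\R$.

Suppose that $D_j(w)>0$ for every $j$. By continuity, the terms with $j\geq2$ then vanish for all $(u',w')$ close to $(-L_1,w)$, so $g_0(w'+g_1(u'))=g_0(w')$. Consequently,
\begin{equation}\label{eq:locconst}
g_0 \text{ is locally constant on the set where all the } D_j \text{ are positive.}
\end{equation}

\emph{Step 1: $L_1=L_3=0$.} If $j$ is even, then $L_{j-1}\leq L_1$, and~\eqref{eq:D} shows that $D_j>0$ on $I$. As $g_0$ is not constant on $I$, some $D_j$ with $j$ odd has a zero in $I$. By~\eqref{eq:D}, this gives $L_1<L_{j-1}$. Thus $\max(L_1,L_3)<\max(L_0,L_2)$. If $L_1$ were positive, the same argument with the parities exchanged would give the opposite inequality. So $L_1=L_3=0$. In particular, $m$ is even and $g_k(y)=py_+$ for odd $k$.

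\emph{Step 2: the shape of $g_0$.} We now have $D_j=[j-1](g_0-\ell_j)$, where
\[
\ell_j(w)=\frac{L_{j-1}+[j]w}{[j-1]}.
\]
Let $\ell$ be the maximum of the $\ell_j$ over odd $j$ with $3\leq j\leq m-1$. It is strictly increasing, and $g_0\geq\ell$. We claim that $g_0=\ell$ on $I$. Otherwise, let $(a,b)$ be a component of $\{w\in I:g_0(w)>\ell(w)\}$. By~\eqref{eq:locconst}, $g_0$ is a positive constant on $[a,b]$. So $a\neq-L_0$, and then $g_0(b)=g_0(a)=\ell(a)<\ell(b)$, which is absurd.

Thus $g_0$ is convex and piecewise linear, and its slopes on $I$ are among the numbers $1/\sigma_j\geq1/p$. The same argument applies to $g_2$. Each linear piece of $g_0$ in $I$ has an interior point $w$ at which exactly one $D_j$ vanishes. For small $u>0$, only the first and the $j$-th terms of~\eqref{eq:star} can be non-zero there, and $z_j=-L_{j-1}+[j-1]u$. Therefore
\[
\frac{[j]}{[j-1]}\,pu=g_0(w+pu)-g_0(w)=[j]\,g_{j-1}\big(-L_{j-1}+[j-1]u\big)\geq\frac{[j][j-1]}{p}\,u .
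\]
So $[j-1]\leq p$, and hence $j\in\{3,m-1\}$. Since $g_{m-2}=g_{-4}=g_0$, we conclude that
\begin{equation}\label{eq:shape}
p\,g_0(w)=\max\big(0,\ L_0+w,\ L_2+(d-1)w,\ dw\big).
\end{equation}
The same formula holds for $g_2$, with $L_0$ and $L_2$ exchanged. If $m\in\{4,6\}$, then the rescaling with $r_0=1$ and $r_1=p$, followed by a shift, gives case (b).

\emph{Step 3: the case $m\geq8$.} By~\eqref{eq:reflect}, the slopes of $g_2$ are obtained from those of $g_0$ by $s\mapsto p-s$. So one of $g_0$ and $g_2$ has a piece of slope $1/p$. After a shift by two, we may assume that it is $g_0$. Let this piece be $[-L_0,w_*]$.

Take small $W,\varepsilon>0$, and put $w=w_*-W$ and $pu=(1+\varepsilon)W$. Then $w+pu>w_*$, so $g_0(w+pu)-g_0(w)>u$. By~\eqref{eq:z},
\[
z_j\leq-L_{j-1}-D_j(w)+[j-1]u\qquad(2\leq j\leq m-1).
\]
In particular, the last term of~\eqref{eq:star} is at most $g_0(-L_0+pu)=u$. So some term with $2\leq j\leq m-2$ is non-zero, and for this $j$ we have $D_j(w)<[j-1]u$. Since $D_j(w)=D_j(w_*)+[j]W-[j-1]W/p$, this says that
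\[
D_j(w_*)+[j]W<\tfrac1p(2+\varepsilon)[j-1]W .
\]
Let $W,\varepsilon\to0$ along a sequence for which $j$ is constant. We obtain $D_j(w_*)=0$ and $p[j]\leq2[j-1]$. The inequality is equivalent to $[j+1]\leq[j-1]$, so $j\geq m/2\geq4$.

Put $A=g_0(w_*)>0$ and $B=h_0(w_*)\geq0$. By~\eqref{eq:D}, we have $pL_{j-1}=[j-2]A+[j]B>0$. So $j$ is odd, and hence $5\leq j\leq m-3$. In this range $[j]\geq[3]$ and $[j-2]\geq[3]$, and the latter is an equality only for $j=5$. The relations $D_{m-1}(w_*)=0$ and $D_3(w_*)\geq0$ read
\[
pL_0=[3]A+B,\qquad pL_2\leq A+[3]B .
\]
Since $[3]>1$ and $L_{j-1}\in\{L_0,L_2\}$, it follows that
\[
L_{j-1}=L_0>L_2,\qquad B=0,\qquad j=5 .
\]
Thus $m\leq2j=10$. For $m=8$, Lemma~\ref{lem:normal} would give $L_0=L_2$. So $m=10$, and $B=0$ means that
\[
p\,g_0(w)=\max(0,\ L_0+w,\ dw).
\]
By~\eqref{eq:reflect}, the number $L_0$ determines the whole pattern, and a rescaling $x_k\mapsto x_k^r$ makes $L_0=1$. Hence, for $m=10$, there is at most one equivalence class of flat patterns other than~(c). The pattern~\eqref{eq:exotic} is flat and is not equivalent to~(c), so it represents this class.
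\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Lemma~\ref{lem:normal}, we may assume that the pattern is normalised. By Lemma~\ref{lem:tauberian}, it is regular or flat. These two cases are covered by Lemmata~\ref{lem:regular} and~\ref{lem:flat}.
\end{proof}

\section{The cluster patterns of types $H_3$ and $H_4$}\label{sec:H}

Let $n\in\{3,4\}$, and let $B$ be the real skew-symmetric matrix of an orientation of the diagram $H_n$. Thus $|b_{ij}|=2\cos\frac{\pi}{m_{ij}}$ for $i\neq j$. The usual mutation rule attaches a matrix $B_t=(b^t_{ij})$ to each vertex $t$ of the $n$-regular tree.

\begin{defn}
An \emph{addition law} is a continuous function $\Phi\colon\R_{\geq0}^2\to\R_{\geq0}$ that is homogeneous of degree one, is non-decreasing in each variable, and satisfies $\Phi(1,0)>0$ and $\Phi(0,1)>0$. It is \emph{tropical} if $\Phi(a,b)=\max(\Phi(a,0),\Phi(0,b))$ for all $a,b$.

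Assign an addition law $\Phi_e$ and an orientation to each edge $e$ of the tree. If $e$ starts at $t$ and has label $k$, define the mutation of a cluster $(x_1,\dots,x_n)\in\R_{>0}^n$ along $e$ by
\[
x_kx_k'=\Phi_e\Big(\prod_ix_i^{(b^t_{ik})_+},\ \prod_ix_i^{(-b^t_{ik})_+}\Big).
\]
We call this a \emph{cluster pattern of type $H_n$} if the following holds: whenever $|b^t_{ij}|=2\cos\frac{\pi}{m}$ with $m\geq3$, the two-sided sequence of variables obtained from any cluster at $t$ by mutating alternately at $i$ and $j$ has period $m+2$.
\end{defn}

The last condition asks only that the corresponding two-dimensional faces of the generalised associahedron close up.

\begin{thm}\label{thm:H}
In a cluster pattern of type $H_3$ or $H_4$, every addition law is tropical. Conversely, taking $\Phi_e=\max$ for all $e$ gives a cluster pattern.
\end{thm}

We first record which entries can occur in the matrices $B_t$.

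\begin{lem}\label{lem:entries}
Every $B_t$ is connected, and its entries lie in $\{0,\pm1,\pm\varphi\}$.
\end{lem}

\begin{proof}
Mutation is an involution that preserves block decompositions, so it preserves connectedness. By~\cite{DT1}, $B$ has a weighted unfolding of type $D_6$ or $E_8$ with weights $1$ and $\varphi$. That is, for each $t$ there is an integer matrix $(\hat b)$ in that mutation class, with indices $i,i'$ for $1\leq i\leq n$, such that
\[
b^t_{ij}=\hat b_{ij}+\varphi\,\hat b_{i'j}=\varphi^{-1}\hat b_{ij'}+\hat b_{i'j'},
\]
and such that these four integers are non-negative when $b^t_{ij}>0$. They are at most $1$ by~\cite{FZ2}. So a positive entry of $B_t$ lies in $\{1,\varphi,1+\varphi\}\cap\{\varphi^{-1},1,\varphi\}=\{1,\varphi\}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:H}]
Suppose that $b^t_{ij}\neq0$. By Lemma~\ref{lem:entries}, $|b^t_{ij}|=p=2\cos\frac{\pi}{m}$ with $m\in\{3,5\}$. Consider the line through $t$ whose edges are labelled $i$ and $j$, and fix the values of the other variables. The mutations along this line have the form~\eqref{eq:rec}, where $f_k(x)$ is $\Phi_e(ax^p,b)$ or $\Phi_e(b,ax^p)$ for some $a,b>0$ depending on $k$. They therefore form a monotone exchange pattern of type $I_2(m)$. By homogeneity, $\Phi_e$ is tropical if and only if the corresponding $f_k$ is a maximum of two monomials.

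By Theorem~\ref{thm:main}, all the laws on the line are tropical if $m=5$, and either all or none of them are tropical if $m=3$. Since $B_t$ is connected, one tropical edge at $t$ makes all the edges at $t$ tropical. The initial matrix has an entry $\varphi$ and the tree is connected, so every edge is tropical.

Conversely, let every $\Phi_e$ be the maximum, and consider a line as above. Let $\xi_k$ be the logarithms of the successive variables on the line, and let $\zeta_l$ be the logarithms of the other variables. In the seed containing $\xi_{k-1}$ and $\xi_k$, the column of $\xi_{k-1}$ has entry $\pm p$ in the row of $\xi_k$, with a sign independent of $k$. Replacing $B$ by $-B$ if necessary, we assume that the sign is positive. Let $-c_{l,k}$ be the entry of this column in the row of $\zeta_l$. Matrix mutation and the exchange relation give
\[
c_{l,k-1}+c_{l,k+1}=p\,(c_{l,k})_+,\qquad
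\xi_{k-1}+\xi_{k+1}=\sum_l(c_{l,k})_+\zeta_l+\Big(p\xi_k-\sum_lc_{l,k}\zeta_l\Big)_+ .
\]
So each sequence $(c_{l,k})_k$ satisfies $y_{k-1}+y_{k+1}=p(y_k)_+$, and hence so does the sequence $\xi_k-\frac1p\sum_lc_{l,k}\zeta_l$. All of them have period $m+2$ by Proposition~\ref{prop:exist}(a). Therefore $(\xi_k)$ has period $m+2$.
\end{proof}

\begin{rem}
The non-existence of smooth patterns does not depend on the exchange relations being built from two monomials. By Corollary~\ref{cor:nogo}, it holds for any relations $x_kx_k'=F(x_i:i\neq k)$ whose restriction to a single heptagonal face is a monotone or regular exchange pattern.
\end{rem}

\section{Recurrences of arbitrary period}\label{sec:period}

One might hope to escape Corollary~\ref{cor:nogo} by allowing a longer period, or a degree such as $2\cos\frac{a\pi}{m}$ with $a>1$. For a single exchange function this does not help. In this section, $p$ is an arbitrary positive real number.

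\begin{thm}\label{thm:Lyness}
Let $f$ be an exchange function of degree $p$. Suppose that $f$ is differentiable near $0$ and that $f'(x)\sim cx^{\mu-1}$ as $x\to0$, where $c\neq0$ and $\mu>0$. If the positive solutions of $x_{k-1}x_{k+1}=f(x_k)$ have a common period, then $p=1$ and
\[
f(x)=a\,(a^\mu+x^\mu)^{1/\mu}\qquad\text{for some } a>0.
\]
Thus the variables $y_k=(x_k/a)^\mu$ satisfy $y_{k-1}y_{k+1}=1+y_k$.
\end{thm}

\begin{proof}
Let $N$ be a common period. Dividing the variables by $a=\sqrt{f(0)}$, we may assume that $f(0)=1$. Put $g(y)=\log f(e^y)$. As $y\to-\infty$ we have $g(y)\sim\gamma e^{\mu y}$ with $\gamma\neq0$, and $g'(y)=O(e^{\mu y})$. Consider the solution with $(\xi_0,\xi_1)=(v,u)$. All limits below are taken as $v\to-\infty$, and they are uniform for $u$ in a bounded set.

\emph{Step 1: the growth rates.} As in Lemma~\ref{lem:degrees}, we have $\xi_j=-X_jv+O(1)$, where $X_0=-1$, $X_1=0$ and $X_{j-1}+X_{j+1}=p(X_j)_+$. The sequence $X$ is periodic. So $p<2$, since otherwise $X_1,X_2,\dots$ would increase strictly. Let $n-1$ be the least index greater than $1$ at which $X$ vanishes.

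The negative terms among $X_2,\dots,X_{n-2}$ occur in pairs, inside blocks
\begin{equation}\label{eq:block}
(X_{i-1},X_i,X_{i+1},X_{i+2})=(A,-A',-A,A'),\qquad A,A'>0 .
\end{equation}
Each block is followed by the positive term $pA'+A$, so distinct blocks are disjoint.

Let $T_s(x,y)=(y,sy-x)$. For $2\leq j\leq n-2$, put $s_j=p$ if $X_j>0$ and $s_j=0$ if $X_j<0$. The map $T_p$ is a rotation for the positive definite form $Q(x,y)=x^2-pxy+y^2$, and $T_0^2=-1$. So $T=T_{s_{n-2}}\cdots T_{s_2}$ is also a rotation for $Q$. It sends $(0,1)$ to $(X_{n-2},0)$, where $X_{n-2}>0$. Hence $X_{n-2}=1$, and $T$ agrees with the rotation $-T_p^{-1}$:
\[
T(x,y)=(y-px,-x).
\]
We have $X_3=X_{n-3}=p>0$, so the indices $2$ and $n-2$ lie in no block. The invariance of $Q$ has two further consequences. In each block $A^2+pAA'+A'^2=1$, and so $A+A'>1$. If $3\leq j\leq n-3$ and $j$ lies in no block, then $X_j$ and its neighbours are positive and $X_j^2-X_{j-1}X_{j+1}=1$, and so $X_j>1$.

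\emph{Step 2: the leading order.} Let $\mathcal R(v,u)=(\xi_n,\xi_{n+1})$. Then $\mathcal R^N$ is the identity. For $2\leq j\leq n-2$, write
\[
\xi_{j-1}+\xi_{j+1}=s_j\xi_j+\varepsilon_j .
\]
Each $\varepsilon_j$ tends to a constant that does not depend on $u$. Since $\xi_2=g(u)-v$, the formula for $T$ gives
\[
\xi_{n-2}=g(u)-pu-v+C+o(1),\qquad\xi_{n-1}=-u+C'+o(1)
\]
for constants $C$ and $C'$. Hence
\[
\mathcal R(v,u)=\big(v+g(C'-u)-g(u)+pu-C,\ u-C'\big)+o(1).
\]
Iterating $N$ times, we find first that $C'=0$, and then that $g(-u)-g(u)+pu=C$ for all $u$. Taking $u=0$ gives $C=0$. Thus $g(u)-pu=g(-u)$, and $\mathcal R(v,u)=(v,u)+o(1)$. It also follows that $\varepsilon_j=g(-\xi_j)$ if $X_j>0$, and $\varepsilon_j=g(\xi_j)$ if $X_j<0$.

\emph{Step 3: the first correction.} Since $X_{j-1}+X_{j+1}=s_jX_j$, summation by parts gives $\sum_{j=2}^{n-2}X_j\varepsilon_j=\xi_1+\xi_{n-1}$. Therefore
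\[
\xi_{n+1}-u=g(\xi_n)-\sum_{j=2}^{n-2}X_j\varepsilon_j .
\]
A block~\eqref{eq:block} contributes to the sum the quantity
\[
A'\Big(g\big(\xi_i-g(\xi_{i+1})\big)-g(\xi_i)\Big)+A\Big(g\big(\xi_{i+1}-g(\xi_i)\big)-g(\xi_{i+1})\Big).
\]
By the mean value theorem, this is $O(e^{\mu(A+A')v})=o(e^{\mu v})$. An index $j$ outside the blocks with $X_j>1$ also contributes $o(e^{\mu v})$. Only $j=2$ and $j=n-2$ remain, and we obtain
\begin{equation}\label{eq:defect}
\xi_{n+1}-u=\gamma e^{\mu v}\big(E(u)+o(1)\big),\qquad E(u)=1-e^{-\mu g(u)}-e^{-\mu g(-u)} .
\end{equation}
Hence $\mathcal R^N$ changes the second coordinate by $N\gamma e^{\mu v}(E(u)+o(1))$, so $E=0$. As $g(-u)=g(u)-pu$, this means that $e^{\mu g(u)}=1+e^{\mu pu}$. Comparing with $g(u)\sim\gamma e^{\mu u}$ as $u\to-\infty$, we get $p=1$.
\end{proof}

\appendix
\section{Worked examples}\label{sec:examples}

\subsection{The pentagon}
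Let $m=3$ and $f_k(x)=1+x$. With $X=e^w$ and $Y=e^u$, equation~\eqref{eq:star} is the logarithm of the identity
\[
1+X(1+Y)=(1+X)\Big(1+\frac{XY}{1+X}\Big).
\]
By Theorem~\ref{thm:main}, the only other monotone pattern of this type, up to equivalence, is given by $\max(1,x)$.

\subsection{The binomial recurrence for $I_2(5)$}
Let $f(x)=1+x^\varphi$. In the notation of Section~\ref{sec:period}, we have $p=\mu=\varphi$, $\gamma=1$, $n=7$ and
\[
(X_0,\dots,X_7)=(-1,0,1,\varphi,\varphi,1,0,-1).
\]
The symmetry $g(u)-pu=g(-u)$ holds, so the computation leading to~\eqref{eq:defect} applies. For $x_1=1$ and $x_0\to0$, it gives
\[
x_8=1+\big(1-2^{1-\varphi}+o(1)\big)x_0^{\varphi},\qquad 1-2^{1-\varphi}\approx0.348 .
\]
The sequence thus nearly closes up after seven steps, in agreement with~\cite{Lampe}, but it does not close up exactly.

\subsection{The second pattern of type $I_2(10)$}
For the pattern~\eqref{eq:exotic} with $x_0=x_1=1$, the logarithms $\xi_0,\dots,\xi_{13}$ are
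\[
0,\ 0,\ \varphi^2,\ \varphi^2,\ \varphi^3,\ \varphi,\ \varphi^3,\ \varphi^2,\ \varphi^2,\ 0,\ 0,\ 0,\ 0,\ 0 .
\]
In particular, $(\xi_{12},\xi_{13})=(\xi_0,\xi_1)$. The two factors of $f_{2l+1}$ have degrees $4\cos^2\frac{\pi}{3}$ and $4\cos^2\frac{\pi}{5}$. They correspond to the two edges at the middle vertex of the diagram $H_3$, whose Coxeter number is $10$.

\end{document}
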